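\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
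\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textsf{\textbf{Closed equations, all-order asymptotics, and algebraicity for the Chern-Simons matrix model of any Seifert fibered space}}}

\vspace{16pt}
\textbf{Abstract}
\end{center}

\noindent We analyze at large $N$ the Chern-Simons matrix model of a Seifert fibered space over the sphere, with no restriction on the orbifold Euler characteristic $\chi$ or on the 't~Hooft parameter $u>0$. The equilibrium measure is unique and off-critical, and the correlators have an all-order expansion, analytic in $u$ and given by the topological recursion. We determine the spectral curve through an explicit finite system of differential equations. The invariants of fiber links, in all genera and all colors, belong to a finitely generated ring built from its solution. They lie in a finite extension of $\Q(e^{\chi u/2})$ if and only if $\chi>0$. The expansion and the algebraicity criterion also hold for the groups $\mathrm{SO}$ and $\mathrm{Sp}$. This proves several conjectures of Borot and Eynard.

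\section{Introduction}

\subsection{Scope}

Let $M$ be a Seifert fibered space over the sphere, with non-zero Euler number and exceptional fibers of orders $a_1,\ldots,a_r$. We set:
$$
\chi=2-r+\sum_{m=1}^r\frac1{a_m},\qquad \Psi(t)=(2-r)\ln\Big|\sinh\frac t2\Big|+\sum_{m=1}^r\ln\Big|\sinh\frac t{2a_m}\Big|.
$$
The contribution of the trivial connection to $\mathrm{U}(N)$ Chern-Simons theory on $M$ is described \cite{Mar} by the probability measure on $\R^N$:
\beq\label{model}
\frac1{Z_N}\prod_{i<j}e^{\Psi(t_i-t_j)}\prod_{i=1}^Ne^{-t_i^2/2\hbar}\,\dd t_i,\qquad u=N\hbar>0.
\eeq
The Euler number has been absorbed in $\hbar$. We write $W_n(f_1,\ldots,f_n)$ for the joint cumulant of the sums $\sum_if_1(t_i),\ldots,\sum_if_n(t_i)$, and let $N\to\infty$ at fixed $u$.

The holonomy along the fiber of order $a_m$ is represented by $\mathrm{diag}(e^{t_i/a_m})$ \cite{Bea}. The colored HOMFLY invariants of a union of fibers are therefore polynomials in the cumulants $W_n(e^{k_1t},\ldots,e^{k_nt})$, where the \emph{colors} $k_i$ are positive elements of
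$$
\Lambda=\Z\cup\tfrac1{a_1}\Z\cup\cdots\cup\tfrac1{a_r}\Z.
$$
As in \cite{BE}, the perturbative invariants of fiber links are understood to be the coefficients of the expansion of these cumulants in $\hbar$.

Borot and Eynard \cite{BE} proved that the spectral curve of \eqref{model} is algebraic when $\chi>0$, and computed it for the orders $(2,2,p)$. Borot and Brini \cite{BB} completed the case $(2,3,3)$ and placed these curves in families of relativistic Toda curves, and Brini \cite{Bri} treated the remaining case $(2,3,5)$ of this correspondence. The large $N$ expansion in \cite{BE,BB} comes from \cite{BGK}, and it needs two hypotheses. The first is convexity of the energy, which holds exactly when $\chi\geq0$. The second is off-criticality, which is checked in \cite{BE} for small $u$, for $r\leq2$ and for $(2,2,p)$. Algebraicity in $e^u$ of the invariants in all genera is obtained in \cite{BEM} for $r\leq2$, and in \cite{BE} for $(2,2,p)$ with $p$ even.

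Most Seifert spaces have $\chi<0$. For those, \cite{BE} shows that the monodromy is infinite and gives numerical results, and the free energies are known to be analytic near $u=0$ \cite{GLM}. The present article treats all values of $\chi$ and $u$ together.

\subsection{Outline and main results: matrix model}

Section~\ref{S2} removes both hypotheses. The probabilistic part of the proof is in Appendix~\ref{App}.

\begin{theorem}\label{T1}
Let $a_1,\ldots,a_r\geq1$ be real numbers, and $u>0$.
\begin{itemize}
\item[$(i)$] The equilibrium measure is unique. Its density is $h(t)\sqrt{\gamma^2-t^2}$, with $h>0$ on $[-\gamma,\gamma]$. The edge $\gamma$ is real-analytic in $u$, and $h$ is real-analytic in $(t,u)$.
\item[$(ii)$] For any $k_1,\ldots,k_n\in\C$, there is an all-order asymptotic expansion:
\beq\label{expansion}
W_n(e^{k_1t},\ldots,e^{k_nt})\sim\sum_{g\geq0}\hbar^{2g-2+n}\,\omega_{g,n}[k_1,\ldots,k_n].
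\eeq
Its coefficients are analytic on $u\in[0,\infty)$, and their Taylor series at $0$ are the perturbative series. They are computed by the topological recursion \eqref{TR}. The perturbative free energies also continue analytically along $u>0$.
\end{itemize}
\end{theorem}

In the numbering of the arXiv version of \cite{BE}, this proves Conjectures 2.5 and 4.2, and Conjecture 1.4 for the free energies and for fiber links.

From now on in this introduction the $a_m$ are integers. A dot stands for $\partial_u$, and we put:
$$
G_k=\omega_{0,1}[k],\qquad p_k=k\dot G_k,\qquad q_k=k^2G_k,\qquad J=\Lambda\,\cap\,(0,1),\qquad c_j=\sum_{m\,:\,a_mj\in\Z}\frac1{a_m}\quad(j\in J).
$$
The spectral curve of \cite{BE} is the generating series $u^{-1}\sum_{n\geq0}G_{n/a}\,x^{-n}$, where $a=\mathrm{lcm}(a_1,\ldots,a_r)$. In Section~\ref{S3} we determine it in terms of:
$$
\sD=2G_1+\sum_{j\in J}c_j\,j(1-j)\,G_jG_{1-j},\qquad \sE=\chi\dot G_1+\sum_{j\in J}c_j\,\dot G_j\dot G_{1-j}.
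$$

\begin{theorem}\label{T2}
The functions $\sD$ and $\sE$ are positive for $u>0$, and $\dot\gamma^2=\sE/\sD$. For all $k,l\in\C$:
\beq\label{system}
\boxed{\;\sD\,\ddot G_k=k^2\,\sE\,G_k,\qquad (k+l)\,\omega_{0,2}[k,l]=p_kq_l+q_kp_l.\;}
\eeq
For $k\in J\cup\{1\}$ the first equation is a closed system. It has a unique solution in power series of the form $G_k=u+O(u^2)$, and the same equation then determines every other $G_k$.
\end{theorem}

For $r=0$ the system reads $\ddot G_1=\dot G_1$, which gives the invariant $e^u-1$ of the unknot. For the Poincar\'e sphere:
\begin{align*}
\sD&=2G_1+\tfrac18G_{1/2}^2+\tfrac4{27}G_{1/3}G_{2/3}+\tfrac8{125}G_{1/5}G_{4/5}+\tfrac{12}{125}G_{2/5}G_{3/5},\\
\sE&=\tfrac1{30}\dot G_1+\tfrac12\dot G_{1/2}^2+\tfrac23\dot G_{1/3}\dot G_{2/3}+\tfrac25\dot G_{1/5}\dot G_{4/5}+\tfrac25\dot G_{2/5}\dot G_{3/5}.
\end{align*}
In particular, \eqref{system} fixes the moments that remain as free parameters in the curves of \cite[Section 6]{BE}.

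\subsection{Outline and main results: knot theory}

Consider the following finitely generated ring of functions of $u$:
$$
\cR=\Q\big[\,G_j,\dot G_j\ \ (j\in J\cup\{1\}),\ \sD^{-1},\ \sE^{-1}\big].
$$
We prove in Section~\ref{S4}:

\begin{theorem}\label{T3}
For $2g-2+n>0$ there are polynomials $P_{g,n,I}\in\cR[k_1,\ldots,k_n]$ such that:
\beq\label{quasi}
\omega_{g,n}[k_1,\ldots,k_n]=\sum_{I\subseteq\{1,\ldots,n\}}P_{g,n,I}(k_1,\ldots,k_n)\prod_{i\in I}p_{k_i}\prod_{i\notin I}q_{k_i}.
\eeq
For all $g\geq0$, $n\geq1$ and positive $k_i\in\Lambda$, the invariant $\omega_{g,n}[k_1,\ldots,k_n]$ belongs to $\cR$.
\end{theorem}

So all these invariants continue along any path on which the finitely many $G_j$ continue and $\sD\sE$ does not vanish. Their singularities lie in a set that depends on neither the genus nor the colors, as predicted in \cite{BE}. For torus knots, a quasi-polynomiality of the type \eqref{quasi} was proved in \cite{DPSS}.

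Section~\ref{S5} decides when the invariants are algebraic.

\begin{theorem}\label{T4}
If $\chi>0$, then $\cR$ is contained in a finite extension of $\Q(e^{\chi u/2})$. If $\chi\leq0$, then for any $\lambda\in\R$ at least one of the $G_j$, $j\in J\cup\{1\}$, is transcendental over $\C(u,e^{\lambda u})$.
\end{theorem}

Section~\ref{S6} concerns the other classical groups. For those, the existence of the expansion is an assumption in \cite[Section 8]{BE}.

\begin{theorem}\label{T5}
For the series $B_N$, $C_N$, $D_N$ and any $u=2N\hbar>0$, the expansion \eqref{expansion} holds with $g\in\frac12\mathbb{N}$, and its coefficients are analytic on $[0,\infty)$. Those with positive colors in $\Lambda$ belong to a finitely generated field, the same for the three series. This field is contained in a finite extension of $\Q(e^{\chi u/2})$ if and only if $\chi>0$.
\end{theorem}

Theorems~\ref{T3}--\ref{T5} prove Conjecture 1.5 of \cite{BE} for fiber links and all classical series, together with its converse. We have no result on links that are not unions of fibers.

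\section{The matrix model}\label{S2}

In this section the $a_m\geq1$ are real.

\subsection{The interaction}

We write $K=\Psi'=2/t+K_0(t)$. The function $K_0$ is odd, holomorphic for $|\mathrm{Im}\,t|<2\pi$, and bounded on $\R$ together with all its derivatives. We have $K(\pm\infty)=\pm\chi/2$. As observed in \cite[Appendix A.3]{BE}:
\beq\label{concave}
-K'(t)=\frac1{2\sinh^2(t/2)}+\sum_{m=1}^r\Big(\frac1{4a_m^2\sinh^2(t/2a_m)}-\frac1{4\sinh^2(t/2)}\Big)>0.
\eeq
For a function $f$ of one variable, we set $\nabla f(t,s)=(f(t)-f(s))K(t-s)$.

Let $\Gamma=[-\gamma,\gamma]$, and let $\cO$ be the space of germs of holomorphic functions near $\Gamma$. For $d\geq-1$, let $\cF_d$ be the space of densities $\phi(t)=g(t)(\gamma^2-t^2)^{-d-1/2}$ with $g\in\cO$, and let $\cF=\bigcup_d\cF_d$. We define:
$$
\hat\phi(x)=\frac{\pi g(x)}{(\gamma^2-x^2)^d\sqrt{x^2-\gamma^2}},\qquad\langle\phi,f\rangle=\oint\frac{\dd x}{2\ii\pi}f(x)\hat\phi(x),\qquad\cK\phi(t)=\oint\frac{\dd x}{2\ii\pi}K(t-x)\hat\phi(x),
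$$
where the contours surround $\Gamma$ and $t$. Thus $\phi$ is a finite part distribution on $\Gamma$, and $\cK\phi\in\cO$ continues the principal value $K*\phi$ from the interior of $\Gamma$. These definitions commute with derivatives in $t$ and in parameters. The product of two elements of $\cF$ is meromorphic near $\Gamma$. The symbol $\Res$ denotes the sum of the residues at $\gamma$ and $-\gamma$.

\begin{lemma}\label{bil}
For $\phi,\psi\in\cF$ and $f\in\cO$:
$$
\langle\phi\otimes\psi,\nabla f\rangle=\langle\phi,f\,\cK\psi\rangle+\langle\psi,f\,\cK\phi\rangle-2\pi^2\Res f\phi\psi.
$$
\end{lemma}
\pf Split $K$ into $K_0$ and $2/t$. For $K_0$ the identity holds without the residue, because $K_0$ is odd. For the kernel $2/t$, the Stieltjes transform of $\phi$ is $\hat\phi+\frac12\cK\phi$, and the left-hand side is $2\oint\frac{\dd x}{2\ii\pi}f\,(\hat\phi+\frac12\cK\phi)(\hat\psi+\frac12\cK\psi)$. Expand and use $\hat\phi\hat\psi=-\pi^2\phi\psi$. \qed

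\begin{lemma}\label{max}
Let $\varrho=h\sqrt{\gamma^2-t^2}\in\cF_{-1}$ with $h\geq0$ on $\Gamma$. If $h(t_0)=0$ for some $t_0\in\Gamma$, then $(\cK\varrho)'(t_0)\leq0$.
\end{lemma}
\pf Whether $t_0$ is an edge or not, $\hat\varrho(x)=O(|x-t_0|^{3/2})$. The contour can thus be collapsed onto $\Gamma$, and $(\cK\varrho)'(t_0)=\int_\Gamma K'(t_0-s)\varrho(s)\dd s\leq0$. \qed

We use the Chebyshev densities $e_n=T_n(t/\gamma)/(\pi\sqrt{\gamma^2-t^2})$. The density $e_0$ has mass $1$, and for $n\geq1$ the density $e_n$ is the derivative of an element of $\cF_{-1}$. On $\Gamma$ we have $\frac2t*e_n=-\frac2\gamma U_{n-1}(t/\gamma)$, with $U_{-1}=0$.

Let $\cT_\gamma$ send the coefficients of $\phi=\sum g_ne_n$ to the sequence made of $g_0$ followed by the coefficients of $\gamma\cK\phi$ in the basis $U_n(t/\gamma)$. Then $\cT_0(g)=(g_0,-2g_1,-2g_2,\ldots)$. The matrix of $\cT_\gamma-\cT_0$ is given by the Chebyshev coefficients of $\gamma K_0(\gamma(\tau-\tau'))$, so it decays exponentially in both indices. Hence $\cT_\gamma-\cT_0$ is compact on $\ell^1$ with weight $(1+n)^p$, or with weight $R^n$ for $R>1$ close to $1$. It is also even and holomorphic in $\gamma$ near any real segment. By the Fredholm alternative, $\cT_\gamma$ is invertible on all these spaces as soon as:
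\beq\label{inj}
\phi\in\cF_0,\quad\langle\phi,1\rangle=0,\quad\cK\phi=0\qquad\Longrightarrow\qquad\phi=0.
\eeq

\subsection{Equilibrium measure}

We normalize equilibrium measures to have mass $u$. They are the minimizers of $\cE=\int\frac{t^2}2\dd\mu-\frac12\iint\Psi(t-s)\dd\mu\,\dd\mu$, and they exist by lower semi-continuity. In terms of the quantile function $X:[0,u]\to\R$ of $\mu$:
\beq\label{energy}
\cE[X]=\frac12\|X\|_{L^2}^2-\iint_{y<x}\Psi\big(X(x)-X(y)\big)\dd x\,\dd y.
\eeq
By \eqref{concave}, the second term is convex on the cone of non-decreasing functions, whatever the sign of $\chi$. This is McCann's displacement convexity \cite{McC}. For related results on the regularity and positivity of minimizers, see \cite{KvM}.

\begin{proposition}\label{eq}
Theorem~\ref{T1}$(i)$ holds. The equilibrium density $\rho$ is even and satisfies $\cK\rho=t$, and \eqref{inj} holds on its support. Moreover $\dot\gamma>0$, and $\gamma^2=4u+O(u^2)$ is analytic at $u=0$.
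\end{proposition}
\pf \emph{Uniqueness and positivity.} Since \eqref{energy} is strictly convex, the minimizer $\mu$ is unique, hence even. The potential $t^2/2-\Psi*\mu$ is minimal on its support. These Euler-Lagrange conditions say that $\mu$ is also the logarithmic equilibrium measure in the real-analytic field $t^2/2-(\Psi-2\ln|\cdot|)*\mu$. By \cite{DKM}, such a measure is supported on finitely many segments, and its density is a real-analytic function times $\prod_e|t-e|^{1/2}$, where $e$ runs over the edges. The potential is strictly convex off the support, so there is no gap (this is the argument of \cite[Theorem 2.3]{BE}). Thus $\rho=h\sqrt{\gamma^2-t^2}\in\cF_{-1}$ and $\cK\rho=t$. Lemma~\ref{max} gives $h>0$ on $\Gamma$.

\emph{Injectivity.} Let $\phi\neq0$ be a counterexample to \eqref{inj}, which we may take real. Then $\phi=\Phi'$ with $\Phi\in\cF_{-1}$. After a change of sign, $m=\max_\Gamma\Phi/\rho$ is positive. Lemma~\ref{max} applies to $\varrho=m\rho-\Phi$. But $(\cK\varrho)'=m>0$, a contradiction.

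\emph{Analyticity.} We first note that any $\varrho=h\sqrt{\gamma^2-t^2}\in\cF_{-1}$ with $h>0$ and $\cK\varrho=t$ is the equilibrium measure $\rho$ of the same mass. Indeed, the increasing map $t\mapsto t+f(t)$ sending $\varrho$ to $\rho$ is Lipschitz, because both densities are positive inside their supports and vanish like square roots. Convexity then gives:
$$
\cE[\rho]-\cE[\varrho]\geq\int tf\varrho-\frac12\iint\nabla f\,\varrho\otimes\varrho=0.
$$

Now let $\gamma$ vary near $\gamma(u)$ or near $0$, so that $\cT_\gamma$ is invertible. The solution $\phi\in\cF_0$ of $\cK\phi=1$ with zero mass is odd and analytic in $\gamma$. Its primitive $\rho_\gamma=h\sqrt{\gamma^2-t^2}$ is even, so $\cK\rho_\gamma=t$. We have $h>0$ by continuity, since $h=1/2\pi$ at $\gamma=0$. Hence $\rho_\gamma$ is the equilibrium measure for its mass $u(\gamma)$. The density $\partial_\gamma\rho_\gamma\in\cF_0$ is non-zero and is annihilated by $\cK$, so its mass $\partial_\gamma u$ is non-zero by \eqref{inj}. Near $0$, the function $u(\gamma)=\gamma^2/4+O(\gamma^4)$ is even. The inverse function theorem concludes the proof. \qed

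\subsection{Asymptotic analysis}

Let $\mathcal{S}$ be the space of smooth functions whose derivatives are all $O(e^{A|t|})$, for some $A$ depending on the function. We define:
$$
\Xi f(t)=tf(t)-\int\nabla f(t,s)\rho(s)\dd s.
$$
On $\Gamma$ we have $\Xi f=K*(f\rho)$. By Proposition~\ref{eq}, $\Xi$ is therefore a bijection from $\cO$ to $\cO$ modulo constants.

\begin{proposition}\label{asy}
For $f_1,\ldots,f_n\in\mathcal{S}$, we have $W_n\sim\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}$. The $\omega_{g,n}$ are symmetric distributions supported on $\Gamma^n$, and $\omega_{0,1}=\rho$. For $(g,n)\neq(0,1)$ they vanish on constants in each variable, and with $I=\{2,\ldots,n\}$:
\begin{align}
\omega_{g,n}(\Xi f,f_I)&=\frac12\,\omega_{g-1,n+1}(\nabla f,f_I)+\frac12\sum^{*}\big\langle\omega_{g_1,1+|I_1|}(\cdot,f_{I_1})\otimes\omega_{g_2,1+|I_2|}(\cdot,f_{I_2}),\nabla f\big\rangle\nonumber\\
&\quad+\sum_{i\in I}\omega_{g,n-1}(ff_i',f_{I\setminus i}).\label{SD}
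\end{align}
The starred sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and omits the terms containing $\omega_{0,1}$. The analyticity statements of Theorem~\ref{T1}$(ii)$ hold.
\end{proposition}

The proof is in Appendix~\ref{App}. For $(g,n)=(0,2)$ and $f\in\cO$, equation \eqref{SD} gives:
\beq\label{phif}
\phi_f:=\omega_{0,2}(\cdot,f)=-(\rho\,\Xi^{-1}f)'\in\cF_0,\qquad\cK\phi_f=-f'.
\eeq
We write $\phi_k$ when $f=e^{kt}$.

\section{Spectral curve and $2$-point function}\label{S3}

\subsection{A wave equation}

Differentiating an equilibrium measure with respect to its mass is a classical device \cite{BR}. So is varying the interval in a convolution equation, which goes back to Krein \cite{GK}. Here they combine with the Gaussian potential to give the following.

\begin{proposition}\label{wave}
We have $\ddot\rho=\dot\gamma^2\rho''$. Hence $\ddot G_k=k^2\dot\gamma^2G_k$ for all $k\in\C$.
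\end{proposition}
\pf Modulo $\cF_0$, both $\ddot\rho$ and $\dot\gamma^2\rho''$ equal $-h\gamma^2\dot\gamma^2(\gamma^2-t^2)^{-3/2}$. Since $\langle\rho,1\rangle=u$ and $\cK\rho=t$, both have zero mass and are annihilated by $\cK$. Their difference vanishes by \eqref{inj}. \qed

Let $\cN$ be the space of $\phi\in\cF$ with zero mass and $\cK\phi=0$. We put $\nu=\dot\rho$ and $\nu_\pm=\nu\mp\dot\gamma\rho'$. Then $\cK\nu_\pm$ is constant, and:
\beq\label{nupm}
\nu_\pm\equiv\dot\gamma\,h(t)\,\frac{\gamma\pm t}{\sqrt{\gamma^2-t^2}}\mod\cF_{-1}.
\eeq
So for $d\geq1$ the two densities $\partial_t^d\nu_\pm$ lie in $\cN$ and form a basis of $\cF_d/\cF_{d-1}$. Together with \eqref{inj}, this shows:
\beq\label{split}
\cF=\cF_0\oplus\cN,\qquad\cN=\mathrm{span}\,\{\partial_t^d\nu_\pm\,:\,d\geq1\}.
\eeq

\subsection{The two-point function}

\begin{proposition}\label{two}
We have $(k+l)\,\omega_{0,2}[k,l]=p_kq_l+q_kp_l$. Equivalently, $(k-\partial_t)\phi_k=p_k\rho''-q_k\nu'$.
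\end{proposition}
\pf By \eqref{phif}, $(k-\partial_t)\phi_k$ lies in $\cN\cap\cF_1$, which is spanned by $\nu'$ and $\rho''$. Pairing with $e^{lt}$, we see that $(k+l)\omega_{0,2}[k,l]$ is a linear combination of the odd function $p_l$ and the even function $q_l$. By symmetry in $k$ and $l$, it equals $\alpha p_kp_l+\beta(p_kq_l+q_kp_l)+\alpha'q_kq_l$ for some constants. It is odd under $(k,l)\mapsto(-k,-l)$, so $\alpha=\alpha'=0$. Finally $\Xi1=t$, so the leading term of $\omega_{0,2}[k,l]$ at the origin is $ukl$. As $p_k\sim k$ and $q_k\sim uk^2$, we get $\beta=1$. \qed

\subsection{The closed system}

From now on the $a_m$ are integers. We extend the notation $c_j$ by $c_k=(2-r)\mathbf{1}_{k\in\Z}+\sum_ma_m^{-1}\mathbf{1}_{a_mk\in\Z}$. This function is even, $1$-periodic and supported on $\Lambda$, and $c_0=\chi$. For $\mathrm{Re}\,t>0$:
\beq\label{Kexp}
K(t)=\frac\chi2+\sum_{k>0}c_ke^{-kt}.
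\eeq
Multiplication by $e^t-1$ makes the series telescope. So $\nabla e^t$ has finite rank:
\beq\label{rank}
(e^t-e^s)K(t-s)=\frac\chi2(e^t+e^s)+\sum_{j\in J}c_j\,e^{jt+(1-j)s}.
\eeq

\noindent\textbf{Proof of Theorem~\ref{T2}.} The identity $\langle\rho,tf\rangle=\frac12\langle\rho\otimes\rho,\nabla f\rangle$ for $f=e^t$ reads:
\beq\label{H}
H:=\partial_kG_k\big|_{k=1}=\frac\chi2\,uG_1+\frac12\sum_{j\in J}c_jG_jG_{1-j}.
\eeq
We apply $\partial_u^2-\dot\gamma^2$ and use Proposition~\ref{wave}. It sends $H$ to $2\dot\gamma^2G_1$, and $uG_1$ to $2\dot G_1$, and $G_jG_{1-j}$ to $2\dot G_j\dot G_{1-j}-2j(1-j)\dot\gamma^2G_jG_{1-j}$. The result is $\dot\gamma^2\sD=\sE$. Clearly $\sD>0$, hence $\sE>0$. With Propositions~\ref{wave} and \ref{two}, this proves \eqref{system}.

We have $G_k=u+O(u^2)$, because $\rho$ is even and $\gamma^2=O(u)$. For series of this form, $\sD=2u+O(u^2)$. The coefficient of $u^n$ in $\sD\ddot G_k=k^2\sE G_k$ then expresses $2n(n+1)[u^{n+1}]G_k$ through coefficients of order at most $n$. This gives uniqueness. \qed

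By \eqref{system}, the rings $\cR$ and $\tR=\cR[\dot\gamma]$ are stable under $\partial_u$, and $\dot\gamma$ is invertible in $\tR$.

\subsection{Recursion in the color}

\begin{proposition}\label{color}
We have $G_{k+1}=A(k)G_k+B(k)\dot G_k$, where:
\begin{align*}
A(k)&=\frac{k^2\dot G_1}{(k+1)^2}+\frac{\chi kG_1}{2(k+1)}+\sum_{j\in J}c_j\,\dot G_jG_{1-j}\Big(\frac k{k+1}-\frac{jk}{k+j}\Big),\\
B(k)&=\frac{(2k+1)G_1}{(k+1)^2}+\sum_{j\in J}c_j\,G_jG_{1-j}\Big(\frac1{2(k+1)}-\frac{j^2}{k+j}\Big).
\end{align*}
Hence $G_k\in\cR$ for all $k\in\Lambda\setminus\{0\}$. Moreover $e^{\pm\gamma}=\sC\pm\dot\gamma\sD$, where $\sC=A(\infty)\in\cR$.
\end{proposition}
\pf By \eqref{SD}, $\omega_{0,2}(\Xi e^t,e^{kt})=kG_{k+1}$. In view of \eqref{rank}, this reads:
\beq\label{pre}
kG_{k+1}=\Big(\partial_l-\frac{\chi u}2\Big)\omega_{0,2}[k,l]\Big|_{l=1}-\sum_{j\in J}c_jG_{1-j}\,\omega_{0,2}[k,j].
\eeq
Insert Proposition~\ref{two}, and eliminate $H$ and $\dot H$ with \eqref{H}. The terms containing $u$ explicitly cancel, and what remains is the announced formula. When $k\to\pm\infty$, Laplace's method gives $G_{k+1}/G_k\to e^{\pm\gamma}$ and $\dot G_k/(kG_k)\to\pm\dot\gamma$. Also $kB(k)\to\sD$, by the symmetry $j\leftrightarrow1-j$. \qed

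\section{Topological recursion}\label{S4}

\subsection{General result}

The topological recursion \cite{EO} was derived for two-body interactions in \cite{BEO}. We give a direct proof in terms of densities, which uses no convexity and is valid for real $a_m\geq1$.

We first define the value of $\omega_{0,2}$ at coinciding points. We have $\nabla(f')=(\partial_t+\partial_s)\nabla f$. Proposition~\ref{two} and Lemma~\ref{bil} therefore give:
$$
\omega_{0,2}(\nabla(f'))=-\langle\nu'\otimes\rho''+\rho''\otimes\nu',\nabla f\rangle=4\pi^2\Res f\nu'\rho''.
$$
The two residues of $\nu'\rho''$ are equal by parity. They add up to $0$, as we see by taking $f=1$. So $2\nu'\rho''$ has a meromorphic primitive near $\Gamma$, which we call $\omega_{0,2}(t,t)$. For all $f\in\cO$:
\beq\label{diag}
\omega_{0,2}(\nabla f)=-2\pi^2\Res f(t)\,\omega_{0,2}(t,t).
\eeq
Below, an argument $t$ in $\omega_{g,n}$ means that we take the density in that variable.

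\begin{proposition}\label{toprec}
For $2g-2+n>0$ we have $\omega_{g,n}\in\cN^{\otimes n}$. Set:
$$
\cB(t)=\omega_{g-1,n+1}(t,t,f_I)+\sum^{*}\omega_{g_1,1+|I_1|}(t,f_{I_1})\,\omega_{g_2,1+|I_2|}(t,f_{I_2}).
$$
Then $\omega_{g,n}(\cdot,f_I)$ is the component of $-\cB/2\rho$ along $\cN$ in \eqref{split}. Equivalently:
\beq\label{TR}
\boxed{\;\omega_{g,n}(f_1,f_I)=\pi^2\sum_{\pm}\Res_{t\to\pm\gamma}\frac{\int_{\pm\gamma}^t\omega_{0,2}(s,f_1)\,\dd s}{\rho(t)}\;\cB(t).\;}
\eeq
\end{proposition}
\pf We argue by induction on $2g-2+n$. Apply Lemma~\ref{bil}, or \eqref{diag}, to the first line of \eqref{SD}. The only factors not annihilated by $\cK$ are the $\phi_{f_i}$. By \eqref{phif}, their contributions cancel the second line of \eqref{SD}. Thus:
\beq\label{res}
\omega_{g,n}(\Xi f,f_I)=-\pi^2\Res f\cB,
\eeq
which is \eqref{TR} by \eqref{phif}.

Let $\phi$ be the component of $-\cB/2\rho$ along $\cN$, so that $2\rho\phi+\cB\in\cO$. Lemma~\ref{bil} gives $\langle\phi,\Xi f\rangle=2\pi^2\Res f\rho\phi=-\pi^2\Res f\cB$. So $\phi$ and $\omega_{g,n}(\cdot,f_I)$ agree on the image of $\Xi$ and on constants, hence they are equal. The order of the poles of $\cB$ is bounded independently of $f_I$. By symmetry, $\omega_{g,n}\in\cN^{\otimes n}$. \qed

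This completes the proof of Theorem~\ref{T1}.

\subsection{All-genus invariants}

Let $\rho\sim\kappa(\gamma\mp t)^{1/2}$ at the edges. We call \emph{edge coefficients} of $\phi\in\cF$ the coefficients of the expansions of $\phi/\kappa$ in half-integer powers of $\gamma-t$ and of $\gamma+t$.

\begin{lemma}\label{edge}
The edge coefficients of $\rho$ and $\nu$ lie in $\tR$. Those of $\phi_k$ lie in $\tR[k]\,p_k+\tR[k]\,q_k$.
\end{lemma}
\pf Since $\rho$ and $\nu$ are even, it suffices to treat them at $\gamma$. By Watson's lemma, a term $(\gamma-t)^{m-1/2}$ in $\phi$ contributes a non-zero rational multiple of $\sqrt\pi\,e^{k\gamma}k^{-m-1/2}$ to $\langle\phi,e^{kt}\rangle$ when $k\to+\infty$. So we have expansions:
$$
G_k\sim\tfrac12\sqrt\pi\,\kappa\,e^{k\gamma}k^{-3/2}S(k),\qquad\dot G_k/G_k\sim y(k)=k\dot\gamma+\sum_{m\geq0}y_mk^{-m},
$$
with $S\in1+k^{-1}\R[[k^{-1}]]$. We must show that $S$ and $y$ have coefficients in $\tR$.

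The expansions can be differentiated in $u$, because Watson's lemma also applies to $\dot\rho$ and $\ddot\rho$. Proposition~\ref{wave} gives $\dot y+y^2=k^2\dot\gamma^2$, which determines the $y_m$ recursively in $\tR$. By Proposition~\ref{color}:
$$
\frac{S(k+1)}{S(k)}=e^{-\gamma}\,(1+1/k)^{3/2}\big(A(k)+B(k)y(k)\big)\in\tR[[k^{-1}]].
$$
Since $(k+1)^{-m}-k^{-m}=-mk^{-m-1}+\cdots$, this determines the coefficients of $\ln S$ recursively in $\tR$.

Finally, on series in half-integer powers, $k-\partial_t$ has the inverse $-\sum_{m\geq0}k^m\partial_t^{-m-1}$. The claim about $\phi_k$ follows from Proposition~\ref{two}. \qed

\noindent\textbf{Proof of Theorem~\ref{T3}.} Let $\mathcal{M}$ be the $\tR$-module spanned by the $\partial_t^d\nu_\pm$ with $d\geq1$. We have $\langle\partial_t^d\nu_\pm,e^{kt}\rangle=(-1)^dk^{d-1}(p_k\pm\dot\gamma q_k)$. So the Laplace transforms of the elements of $\mathcal{M}$ form the module $\tR[k]p_k+\tR[k]q_k$.

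We show by induction that $\omega_{g,n}\in\mathcal{M}^{\otimes n}$ for $2g-2+n>0$. Take $f_i=e^{k_it}$ in Proposition~\ref{toprec}, and let $\mathcal{P}$ be the $\tR[k_2,\ldots,k_n]$-span of the products $\prod_{i\geq2}(p_{k_i}\text{ or }q_{k_i})$. By Lemma~\ref{edge} and the induction hypothesis, the polar parts of $\cB/\kappa^2$ have coefficients in $\mathcal{P}$. For $(g,n)=(1,1)$ this follows from $\cB'=2\nu'\rho''$. So the edge coefficients of $\omega_{g,n}(\cdot,f_I)$ with exponent at most $-3/2$ lie in $\mathcal{P}$. They determine its coordinates in the basis \eqref{split} through a triangular system over $\tR$. By \eqref{nupm}, the diagonal entries are non-zero rational multiples of $\dot\gamma$. The coordinates therefore lie in $\mathcal{P}$, which completes the induction.

We have obtained \eqref{quasi} with polynomials $P^0+\dot\gamma P^1$, where $P^0$ and $P^1$ have coefficients in $\cR$. At $u=0$, the function $\dot\gamma$ is $u^{-1/2}$ times a power series, whereas all the other functions involved are Laurent series in $u$. The total contribution of the $P^1$ thus vanishes, and we can drop them. The last claim follows from \eqref{quasi} and Propositions~\ref{two} and \ref{color}. \qed

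\section{Algebraicity: case study}\label{S5}

This section proves Theorem~\ref{T4}.

\subsection{$\chi>0$}\label{pos}

We first recall the finite monodromy argument of \cite[Section 3]{BE}, in the form we need. The kernel $K$ is a rational function of $x=e^{t/a}$. Its poles are simple and located at $t=2\ii\pi\ell$, with integer residues:
$$
\alpha_\ell=2-r+\#\{m\,:\,a_m|\ell\}=\sum_{k\in\Lambda/\Z}c_k\,e^{2\ii\pi k\ell},\qquad\ell\in\Z_a.
$$
Equip $\Z^a$, with basis $(\mathbf{e}_\ell)$, with the form $(\mathbf{e}_\ell,\mathbf{e}_m)=\alpha_{\ell-m}$. Since $\chi>0$, we have $c_k>0$ on $\Lambda$. The form is therefore positive semi-definite, and its radical consists of the $\beta$ such that $\sum_\ell\beta_\ell e^{2\ii\pi k\ell}=0$ for all $k\in\Lambda$. In particular there are finitely many vectors of norm $2$ modulo the radical.

For complex $t$, put:
$$
w_\ell(t)=\int K(t-2\ii\pi\ell-s)\rho(s)\dd s,\qquad Y_\beta=\prod_\ell\big(x^{-a}e^{w_\ell}\big)^{\beta_\ell}.
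$$
The $w_\ell$ are bounded holomorphic functions of $x$ away from the $a$ cuts $\Gamma+2\ii\pi m$. By \eqref{Kexp}, $Y_\beta$ only depends on $\beta$ modulo the radical. On the $\ell$-th cut, $w_m-\frac12\alpha_{\ell-m}w_\ell$ has no jump, and the two boundary values of $w_\ell$ add up to $2(t-2\ii\pi\ell)$. Hence $Y_\beta$ continues across this cut to $Y_{\beta-(\beta,\mathbf{e}_\ell)\mathbf{e}_\ell}$. Reflections preserve the norm, so $Y=Y_{\mathbf{e}_0}$ has finitely many branches. It is thus an algebraic function of $x$. It is unramified away from $x^a=e^{\pm\gamma}$, and all its zeros and poles lie above $0$ and $\infty$. On the initial sheet:
\beq\label{Yexp}
\ln(x^aY)=\frac{\chi u}2+\sum_{k>0}c_kG_k\,x^{-ak}\quad(x\to\infty),\qquad x^aY\to e^{-\chi u/2}\quad(x\to0).
\eeq

We now use the rigidity of branched coverings. Let $\mathbb{F}_u$ be the algebraic closure of $\Q(e^{\gamma(u)})$ in $\C$.

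\begin{lemma}\label{rigid}
For each $u>0$, the numbers $e^{\chi u}$ and $G_k(u)$, for positive $k\in\Lambda$, belong to $\mathbb{F}_u$.
\end{lemma}
\pf Consider all tuples $(\Sigma,\tilde x,\tilde Y,P_0,P_\infty)$ of the following kind:
\begin{itemize}
\item $\Sigma$ is a connected smooth projective complex curve;
\item $\tilde x$ and $\tilde Y$ are rational functions on $\Sigma$, of the same degrees as $x$ and $Y$;
\item $\tilde x$ is unramified away from $\tilde x^a=e^{\pm\gamma}$, and the divisor of $\tilde Y$ lies above $\{0,\infty\}$;
\item $P_0$ and $P_\infty$ are points above $0$ and $\infty$.
\end{itemize}
Up to isomorphism and rescaling of $\tilde Y$, there are finitely many such tuples. Indeed, there are finitely many coverings of given degree and branch locus, and finitely many possible divisors on each.

To a tuple we attach the Taylor coefficients of $\dd\ln\tilde Y/\dd\ln\tilde x$ at $P_\infty$, and the ratio of the leading coefficients of $\tilde Y$ at $P_\infty$ and $P_0$. These numbers are unchanged when $\tilde Y$ is rescaled. A field automorphism of $\C$ fixing $e^\gamma$ permutes the tuples, and acts accordingly on the attached numbers. Each of these numbers thus has a finite orbit, so it lies in $\mathbb{F}_u$. We conclude with \eqref{Yexp}. \qed

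Let $F$ be a real-analytic function on $(0,\infty)$ such that $F(u)\in\mathbb{F}_u$ for uncountably many $u$. There are countably many polynomials over $\Q$. So one non-zero polynomial $P$ satisfies $P(e^{\gamma(u)},F(u))=0$ for uncountably many $u$, and hence for all $u$. Thus the function $F$ is algebraic over $\Q(e^\gamma)$.

By Lemma~\ref{rigid}, this applies to $e^{\chi u/2}$ and to the $G_j$, $j\in J\cup\{1\}$. As $e^{\chi u/2}$ is not constant, the $G_j$ are algebraic over $\Q(e^{\chi u/2})$. So are their derivatives, since this field is stable under $\partial_u$. The ring $\cR$ is finitely generated, and the first part of Theorem~\ref{T4} follows.

\subsection{$\chi\leq0$}

Let $v=\int_\R t^2|K'(t)|\dd t$, which is finite.

\begin{lemma}\label{growth}
If $\chi=0$, then $\gamma/u^{1/3}$ stays between two positive constants when $u\to\infty$. If $\chi<0$, then $\gamma^2\leq\pi^2v/(8|\chi|)$ for all $u$.
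\end{lemma}
\pf Extend $\rho$ by $0$ to $\R$. An integration by parts in $\cK\rho'=1$ gives, for $|t|<\gamma$:
$$
\mathcal{L}\rho+\chi\rho=1,\qquad\mathcal{L}f(t)=\mathrm{p.v.}\int_\R|K'(t-s)|\,\big(f(t)-f(s)\big)\dd s.
$$

Assume $\chi=0$. The function $f=\rho-(\gamma^2-t^2)/v$ is non-negative for $|t|\geq\gamma$, and $\mathcal{L}f=0$ for $|t|<\gamma$. At a negative minimum we would have $\mathcal{L}f<0$. So $f\geq0$, and $u\geq4\gamma^3/3v$. In the other direction, $tK(t)$ is positive and continuous. Cutting $\Gamma$ into intervals of length at most $1$ and using the Cauchy-Schwarz inequality, we find $c>0$ such that:
$$
u\gamma^2\geq\langle\rho,t^2\rangle=\frac12\iint(t-s)K(t-s)\rho(t)\rho(s)\,\dd t\,\dd s\geq\frac{c\,u^2}{2\gamma+1}.
$$

Assume $\chi<0$. Let $\varphi$ be smooth with compact support in $(-\gamma,\gamma)$, and put $\psi=\varphi^2/\rho$. The elementary inequality $(\varphi(t)-\varphi(s))^2\geq(\rho(t)-\rho(s))(\psi(t)-\psi(s))$ gives:
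$$
\frac v2\int\varphi'^2\geq\frac12\iint|K'(t-s)|\,(\varphi(t)-\varphi(s))^2\geq\int\psi\,\mathcal{L}\rho\geq|\chi|\int\varphi^2.
$$
The infimum of $\int\varphi'^2/\int\varphi^2$ is $\pi^2/4\gamma^2$. \qed

Suppose now that all the $G_j$, $j\in J\cup\{1\}$, are algebraic over $\C(u,e^{\lambda u})$. We may assume $\lambda\neq0$. Then every element of $\tR$ is algebraic over this field. In particular, so are $e^\gamma$ and the $G_k$ for integers $k\geq1$.

If $\chi=0$, Lemma~\ref{growth} shows that the monomials $u^me^{n\lambda u}e^{l\gamma}$ have pairwise different orders of growth. So $u$, $e^{\lambda u}$ and $e^\gamma$ are algebraically independent, a contradiction.

If $\chi<0$, then $\gamma$ increases to a finite limit $\gamma_*$. By the analytic Fredholm theorem, $\cT_\gamma^{-1}$ is meromorphic at $\gamma_*$. Hence so are $u$ and the $G_k$, as functions of $\gamma$, and $u$ has a pole there. Then $e^{\lambda u}$ is transcendental over the field of meromorphic germs at $\gamma_*$. It follows that $e^\gamma$ and the $G_k$ are already algebraic over $\C(u)$.

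Consequently $u$ and the $G_k$ are algebraic functions of $e^\gamma$, and we can expand them in Puiseux series at $e^\gamma=\infty$. The series of $\partial_\gamma u$ is non-zero and has no constant term. So its leading term is proportional to $e^{m\gamma}$, with $m\in\Q\setminus\{0\}$. Proposition~\ref{wave} reads:
$$
\partial_\gamma^2G_k-\frac{\partial_\gamma^2u}{\partial_\gamma u}\,\partial_\gamma G_k=k^2G_k.
$$
The leading exponent $s\in\Q$ of $G_k$ thus satisfies $s^2-ms=k^2$. Write $m=m_1/m_2$ with integers $m_1,m_2$. Then $m_1^2+(2m_2k)^2$ is a perfect square for every $k\geq1$. This fails for large $k$, and Theorem~\ref{T4} is proved. \qed

\section{Generalization to $\mathrm{SO}$ and $\mathrm{Sp}$ Chern-Simons}\label{S6}

\subsection{The model}

The interaction in \eqref{model} is now $\prod_{\alpha>0}e^{\Psi(\alpha\cdot\mathbf{t})}$. The positive roots are the $t_i\pm t_j$ for $i<j$, together with the $t_i$ for $B_N$, or the $2t_i$ for $C_N$. Let $(\epsilon,\eta)$ be $(1,-1)$, $(1,1)$, $(-1,-1)$ for $B$, $C$, $D$ respectively. We put:
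$$
u=2N\hbar,\qquad L=\sum_i(\delta_{t_i}+\delta_{-t_i})+\frac\epsilon2\,\delta_0,\qquad U'(t)=\eta\big(K(2t)-\tfrac12K(t)\big).
$$
The function $U$ is even and holomorphic near $\R$. The correlators are the cumulants of the $\langle L,f_i\rangle$, and they only depend on the even parts of the $f_i$. Let $e^{-\mathcal{H}}$ be the unnormalized density. For odd $f$, a direct computation gives:
$$
2\sum_i\big(f'(t_i)-f(t_i)\partial_i\mathcal{H}\big)=\frac12\langle L\otimes L,\nabla f\rangle+\langle L,fU'\rangle-\frac14f'(0)-\frac1\hbar\langle L,tf\rangle.
$$
We show in Appendix~\ref{AppBCD} that Proposition~\ref{asy} carries over, with coefficients $\tilde\omega_{g,n}$ indexed by $g\in\frac12\mathbb{N}$, and $\tilde\omega_{0,1}=\rho$. In \eqref{SD}, $f$ is now odd, the $f_i$ are even, the last sum is doubled, and the right-hand side acquires the terms:
\beq\label{extra}
\tilde\omega_{g-1/2,n}(fU',f_I)-\tfrac14f'(0)\,\mathbf{1}_{(g,n)=(1,1)}.
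\eeq
Besides, $\tilde\omega_{1/2,1}$ has mass $\epsilon/2$. Since $\langle\nu,\Xi f\rangle=0$ by Lemma~\ref{bil}, the first two equations give:
$$
\psi:=\tilde\omega_{1/2,1}=\phi_U+\frac\epsilon2\,\nu,\qquad\cK\psi=-U',\qquad\tilde\omega_{0,2}[k,l]=\omega_{0,2}[k,l]+\omega_{0,2}[k,-l].
$$

\subsection{Recursive formula}

\begin{lemma}\label{mirror}
There is a function $\vartheta(u)$ such that, for all odd $f\in\cO$:
$$
\Theta(f):=\omega_{0,2}\big(\nabla f(t,-s)\big)=\tfrac12f'(0)+\vartheta f(\gamma).
$$
\end{lemma}
\pf It suffices to treat the case $f(\pm\gamma)=0$. Let $\varphi_n=\omega_{0,2}(\cdot,2T_n(t/\gamma))=\sum_{m\geq1}b_{mn}e_m$. The matrix $b_{mn}=\omega_{0,2}(2T_m,2T_n)$ is symmetric, and vanishes when $m+n$ is odd. We have $\varphi_n-ne_n=-n\,\cT_\gamma^{-1}(\cT_\gamma-\cT_0)e_n$, so its off-diagonal entries decay exponentially in $m+n$. Expanding in Chebyshev polynomials of $s$ and using Lemma~\ref{bil}:
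$$
\Theta(f)=\sum_{n\geq1}(-1)^n\langle\varphi_n\otimes e_n,\nabla f\rangle=\sum_{n\geq1}(-1)^n\big(\langle e_n,f\cK\varphi_n\rangle+\langle\varphi_n,f\cK e_n\rangle\big).
$$
In the two summands, the terms coming from $b_{nn}$ coincide. The remaining double sums converge absolutely, and agree after exchanging $m$ and $n$. So by \eqref{phif}, $\Theta(f)=-4\sum_n(-1)^n\langle e_n,f\,\partial_tT_n(t/\gamma)\rangle$. This does not depend on $K_0$.

We may thus compute with $K=2/t$, for which $\varphi_n=ne_n$. The Stieltjes transform of $e_n$ is $z^n/\sqrt{x^2-\gamma^2}$, where $x=\frac\gamma2(z+1/z)$ and $|z|<1$. As $\sum_nn(-z^2)^n=-\gamma^2/4x^2$, we find:
$$
\Theta(f)=-\frac{\gamma^2}2\oint\frac{\dd x}{2\ii\pi}\,\frac{f(x)}{x^2(x^2-\gamma^2)}=\frac12f'(0).
$$
\qed

We can now repeat the proof of Proposition~\ref{toprec}. The factors not annihilated by $\cK$ are the $2\phi_{f_i}$ and $\psi$. Their contributions cancel the doubled sum and the first term of \eqref{extra}. For $(g,n)=(1,1)$ we have $\frac12\tilde\omega_{0,2}(\nabla f)=\frac12\omega_{0,2}(\nabla f)+\frac12\Theta(f)$, and Lemma~\ref{mirror} cancels the second term of \eqref{extra}. So \eqref{res} holds for odd $f$, provided we set:
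$$
\tilde\omega_{0,2}(t,t)=\omega_{0,2}(t,t)+\frac\vartheta{4\pi^2}\Big(\frac1{\gamma-t}+\frac1{\gamma+t}\Big).
$$
Since $\cB$ is even, it follows as before that $\tilde\omega_{g,n}(\cdot,f_I)$ is the component of $-\cB/2\rho$ along $\cN$, for $2g-2+n>0$.

\subsection{Proof of Theorem~\ref{T5}}

Put $V_k=\langle\psi,e^{kt}\rangle$. Let $\mathbb{L}$ be the field generated by $\tR$ and the $V_j$ with $j\in J\cup\{1\}$. It does not depend on $(\epsilon,\eta)$. We check that it contains all the initial data of the recursion.

\medskip\noindent\textbf{Two-point function.} We claim that $\omega_{0,2}[k,l]\in\mathbb{L}$ for all $k,l\in\Lambda$. By Proposition~\ref{two}, only the case $l=-k\neq0$ is in question, and $\omega_{0,2}[k,-k]=q_k\partial_kp_k-p_k\partial_kq_k$. For $k=1$ this lies in $\cR$ by \eqref{H}, because the terms containing $u$ cancel. For $k=j\in J$, we evaluate \eqref{pre} at $-j$ and solve for $\omega_{0,2}[-j,j]$. Finally, Proposition~\ref{color} and its $u$-derivative relate $(p_{k+1},q_{k+1})$ to $(p_k,q_k)$ by a matrix $\mathsf{M}(k)$, which is rational in $k$ over $\cR$ and regular for $k>0$. Hence $\omega_{0,2}[k+1,-k-1]-\det\mathsf{M}(k)\,\omega_{0,2}[k,-k]\in\cR$ for positive $k\in\Lambda$, and the claim follows.

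\medskip\noindent\textbf{The constants $\kappa$ and $\vartheta$.} Lemma~\ref{bil} for $(\nu,\nu,e^t)$ gives $\sE=\pi^2\kappa^2\dot\gamma^2\sinh\gamma$. So $\pi^2\kappa^2\in\mathbb{L}$. By \eqref{rank}, both $\nabla\sinh$ and $U'\sinh$ are rational combinations of exponentials with exponents in $\Lambda\cap[-1,1]$. Lemma~\ref{mirror} for $f=\sinh$ then gives $\vartheta\in\mathbb{L}$.

\medskip\noindent\textbf{First correction.} Lemma~\ref{bil} for $(\psi,\nu,\sinh)$ shows that the edge coefficient of $\psi$ with exponent $-1/2$ lies in $\mathbb{L}$. The same lemma for $(\psi,\phi_k,\sinh)$ then expresses
$$
k\,\langle\psi,e^{kt}\sinh t\rangle=\tfrac k2\,(V_{k+1}-V_{k-1})
$$
as an $\mathbb{L}$-linear combination of the leading edge coefficients of $\phi_k$ and of the $\omega_{0,2}[k,l]$ with $l\in\Lambda\cap[-1,1]$. Since $V_{-k}=V_k$ and $V_0=\epsilon/2$, we get $V_k\in\mathbb{L}$ for all $k\in\Lambda$. Letting $k\to+\infty$ as in Lemma~\ref{edge}, we also find that the edge coefficients of $\psi\sinh t$, and hence those of $\psi$, lie in $\mathbb{L}$.

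\medskip
The induction in the proof of Theorem~\ref{T3} now applies with $\mathbb{L}$ in place of $\tR$. So all the invariants with positive colors in $\Lambda$ belong to $\mathbb{L}$. By Theorem~\ref{T4}, it only remains to prove that the $V_k$, for $k\in J\cup\{1\}$, are algebraic when $\chi>0$.

\medskip\noindent\textbf{Algebraicity.} Fix $u$ such that $e^{\gamma(u)}$ is transcendental. This excludes countably many values. By Section~\ref{pos}, all elements of $\cR$ take their value at $u$ in $\mathbb{F}_u$. Let $\Phi=\rho\,\Xi^{-1}e^{kt}$. Then $\cK\Phi=e^{kt}+b$ for a constant $b$, and $V_k=\frac\epsilon2\dot G_k+\langle\Phi,U'\rangle$.

Let $w(t)=\int K(t-s)\Phi(s)\dd s$ for complex $t$, and let $z_\ell$ be the translate of $w-e^{kt}-b$ by $2\ii\pi\ell$. The sums $\sum\beta_\ell z_\ell$ vanish when $\beta$ is in the radical, and they continue across the cuts by the same reflections as the $Y_\beta$. So $w$ is an algebraic function of $x$. Its Taylor coefficients at $\infty$ are $\frac\chi2kG_k$ and the $c_l\,\omega_{0,2}[k,l]/l$, which lie in $\mathbb{F}_u$. Therefore $w$ is algebraic over $\mathbb{F}_u(x)$, and its values at roots of unity lie in $\mathbb{F}_u$.

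The function $l\mapsto c_{l/2}/c_l$ on $\Lambda$ is $2$-periodic. Expanding it in Fourier series on $\frac1a\Z/2\Z$ and using \eqref{Kexp}, we obtain $U'(t)=\sum_{\ell\in\Z_{2a}}n_\ell\,K(t-\ii\pi\ell)$ with algebraic numbers $n_\ell$. Hence:
$$
\langle\Phi,U'\rangle=-\sum_\ell n_\ell\,w(\ii\pi\ell)\in\mathbb{F}_u,
$$
where on a cut we take the mean of the two boundary values. The countability argument of Section~\ref{pos} shows that $V_k$ is algebraic over $\Q(e^\gamma)$, hence over $\Q(e^{\chi u/2})$. \qed

\appendix
\section{Proof of Proposition~\ref{asy}}\label{App}

As in \cite{BGK}, we bootstrap the Schwinger-Dyson equations from an a priori bound. Our bound comes from \eqref{energy}, and is a transport inequality in the spirit of \cite{MMS}. Constants may depend on $u$, but not on $N$.

\subsection{A priori bound}\label{apriori}

Let $\xi=\sum_i\delta_{t_i}-\rho/\hbar$. We claim that, for $F\in\mathcal{S}$ a function of $n$ variables:
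\beq\label{bound}
m_n(F):=\mathbb{E}\,\langle\xi^{\otimes n},F\rangle=O(N^{2n/3}).
\eeq
Order the $t_i$ increasingly, and cut $[0,u]$ into $N$ cells $I_i$ of length $\hbar$. Let $X_{\mathbf t}$ be equal to $t_i$ on $I_i$, let $X$ be the quantile function of $\rho$, and put $\Delta^2=\|X_{\mathbf t}-X\|_{L^2}^2/\hbar$. If $\bar X_i$ is the mean of $X$ on $I_i$, then $\sum_i(t_i-\bar X_i)^2\leq\Delta^2$.

Write $\cE=\cE'+\cE''$, where $\cE''$ is the part of the double integral in \eqref{energy} over the squares $I_i\times I_i$. Then $\cE'$ is convex, and $\cE'[X_{\mathbf t}]=\hbar^2\mathcal{H}$, where $e^{-\mathcal{H}}$ is the unnormalized density. Let $\tilde X=(1-\frac1N)X_{\mathbf t}+\frac1NX$. We have $c|x-y|\leq|X(x)-X(y)|\leq2\gamma$. So $\cE''[X]$ and $\cE''[\tilde X]$ are $O(\ln N/N)$, uniformly in $\mathbf t$. Since $\cE-\frac12\|\cdot\|^2$ is convex and $X$ is the minimizer:
$$
\cE[X]+\tfrac12\big(1-\tfrac1N\big)^2\hbar\Delta^2\leq\cE[\tilde X]\leq\big(1-\tfrac1N\big)\hbar^2\mathcal{H}+\tfrac1N\cE[X]+O(\ln N/N).
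$$
Thus $\mathcal{H}\geq\hbar^{-2}\cE[X]+\Delta^2/4\hbar-CN\ln N$ for $N\geq2$. Jensen's inequality with respect to $(\rho/u)^{\otimes N}$ gives $\ln Z_N\geq-\hbar^{-2}\cE[X]-CN$. A Gaussian integration then yields $\mathbb{E}\,e^{\Delta^2/8\hbar}\leq e^{CN\ln N}$. By Jensen's inequality again, $\mathbb{E}\,e^{\theta\Delta^2/8u}\leq N^{C\theta}$ for $0<\theta\leq1$. Hence $\mathbb{E}\,e^{p\Delta}=O(N^\varepsilon)$ for all $p,\varepsilon>0$.

Finally, $\xi$ is the derivative of a function supported in $|t|\leq\gamma+\Delta$, whose $L^1$ norm is $\|X_{\mathbf t}-X\|_{L^1}/\hbar\leq\sqrt N\Delta$. So $|\langle\xi^{\otimes n},F\rangle|\leq C(\sqrt N\Delta)^ne^{C\Delta}$, and \eqref{bound} follows.

\subsection{Inversion of $\Xi$ on the real line}

This step adapts a construction of \cite{BFG}. Let $g\in\mathcal{S}$. Applying $\cT_\gamma^{-1}$ on the spaces with polynomial weights, we find $f_0\in C^\infty(\Gamma)$ such that $K*(f_0\rho)'=g'$ on $\Gamma$. We extend $f_0$ to a compactly supported smooth function, by a fixed continuous linear extension operator. For a suitable constant $b$, the function $R=g+b-\Xi f_0\in\mathcal{S}$ vanishes on $\Gamma$. It is therefore flat at $\pm\gamma$.

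On functions vanishing on $\Gamma$, the operator $\Xi$ is the multiplication by $t-K*\rho$. This function vanishes at $\pm\gamma$, and by \eqref{concave} its derivative is at least $1$ off $\Gamma$. At distance $d$ from $\Gamma$, its modulus is thus at least $d$, and its $p$-th derivative is $O(1+d^{-p-1})$ for $p\geq1$. So $f=f_0+R/(t-K*\rho)$ belongs to $\mathcal{S}$, and $\Xi f=g+b$. The map $g\mapsto f$ is linear and continuous for each growth rate $A>0$. It can thus be applied to one variable of a function of several variables.

\subsection{Expansion and analyticity}

Integration by parts in \eqref{model} gives:
\beq\label{SDmom}
m_n(\Xi f,f_I)=\frac\hbar2\,m_{n+1}(\nabla f,f_I)+\sum_{i\in I}\Big(\langle\rho,ff_i'\rangle\,m_{n-2}(f_{I\setminus i})+\hbar\,m_{n-1}(ff_i',f_{I\setminus i})\Big).
\eeq
The same identity holds for test functions that are not products. Since $\xi$ has zero mass and $\Xi$ is surjective modulo constants, it rewrites any $m_n(F)$ in terms of moments of test functions independent of $N$. Each term either lowers $n$, or gains a factor $\hbar$ and raises $n$ by at most $1$. We iterate until each term either involves $m_0=1$ or carries the factor $\hbar^p$. By \eqref{bound}, the terms of the second kind are $O(N^{-p+2(n+p)/3})$. As $p$ is arbitrary, every $m_n(F)$ has a full expansion in non-negative powers of $\hbar$. The coefficients are distributions supported on $\Gamma^n$.

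The cumulants therefore have expansions, whose only negative power is the term $\rho/\hbar$ in $W_1$. Call $\omega_{g,n}$ the coefficient of $\hbar^{2g-2+n}$, with $g\in\frac12\Z$. The cumulant form of \eqref{SDmom} is \eqref{SD}. All terms on its right-hand side have a smaller value of $2g-2+n$. So by induction $\omega_{g,n}=0$ unless $g\in\mathbb{N}$.

By \eqref{SD}, $\omega_{g,n}$ is a finite combination of $\Xi^{-1}$, $\nabla$, derivatives, restrictions to diagonals and integrals against $\rho$. In the variable $t/\gamma$, these operations act on holomorphic germs near $[-1,1]$ and depend holomorphically on $\gamma$. This proves analyticity for $u>0$.

To reach $u=0$, put $t=\sqrt u\,\tau$. The weight becomes $e^{-N\tau^2/2}$, the kernel becomes $2/\tau+O(u)$, and the edge tends to $2$. So the coefficients $u^{2g-2+n}\omega_{g,n}$ of $N^{2-2g-n}$, tested on entire functions of $\tau$, are holomorphic in $\sqrt u$ at $0$. The Schwinger-Dyson equations for monomials have a unique solution in $\C((N^{-1}))[[\sqrt u]]$, by induction on the power of $\sqrt u$ and on the total degree. Our Taylor series and the perturbative series both solve them, so they coincide (this argument is taken from \cite[Section 2.3]{BB}). Each order in $\hbar$ of the perturbative series is a polynomial in $N$. Hence $\omega_{g,n}[k_1,\ldots,k_n]$ is analytic in $u$ at $0$. The statement on free energies follows from $\partial_u\ln Z_N=NW_1(t^2)/2u^2$. \qed

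\subsection{For $\mathrm{SO}$ and $\mathrm{Sp}$ gauge groups}\label{AppBCD}

We apply \S\,\ref{apriori} to the $2N$ points $\pm t_i$, and we also include in $\cE''$ the squares that pair $t_i$ with $-t_i$. For the series $D$ we then have $\cE'[X_{\mathbf t}]=2\hbar^2\mathcal{H}$. For $B$ and $C$, the additional roots lower $\mathcal{H}$ by at most $C\sum_i(1+|t_i|)$. The new squares add at most $C\ln N/N+C\hbar^2\sum_i|t_i|$ to $\cE''[\tilde X]$. Since $\sum_i|t_i|\leq CN+\Delta^2$, both errors are absorbed for large $N$. So \eqref{bound} holds for $\xi=L-\rho/\hbar$.

The measure $\xi$ is even, and $\Xi$ maps odd functions onto even functions modulo constants. Compared to \eqref{SDmom}, the new terms come from $U'$, from $f'(0)$ and from the mass $\epsilon/2$ of $\xi$. They have the form $m_{n-1}$, $\hbar m_{n-1}$ or $\hbar m_n$. The iteration and the proof of analyticity are therefore unchanged. \qed

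\end{document}
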